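\documentclass[11pt,twoside]{amsart}

\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Spectral curves of discrete tori]{Spectral curves of discrete tori.\\
A short proof of the theorem of Bohle, Pedit, and Pinkall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Bohle, Pedit, and Pinkall showed that the Darboux transforms of a generic
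  discrete torus with regular combinatorics in the $4$--sphere are
  parametrized by a Riemann surface of finite genus, and that the torus can be
  recovered from the ends of this surface. We give a short, self--contained
  proof. Following an idea of Kenyon and Okounkov, we write the spectral curve
  as a finite quotient of a plane curve. For a torus with $N$ vertices this
  curve has degree $2N$, and the rows of triangles supply $2N$ distinct points
  of it on each coordinate line. This count takes the place of the asymptotic
  analysis. We also show by an example that the connectedness hypothesis of
  the theorem cannot be removed, which answers a question of its authors.
\end{abstract}

\maketitle

\section{Introduction}

Spectral curves link the geometry of tori to the theory of integrable systems.
For smooth tori in $3$--space they were introduced by Taimanov~\cite{Ta} and
by Grinevich and Schmidt~\cite{GS}. Their interpretation as spaces of Darboux
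transforms of tori in $S^4=\HP^1$ is due to Bohle, Leschke, Pedit, and
Pinkall~\cite{BLPP}. For doubly periodic difference operators, spectral curves
go back to Krichever~\cite{Kr}.

Bohle, Pedit, and Pinkall~\cite{BPP} developed the corresponding theory for
triangulated tori in $S^4$, using a quaternionic form of the triangle equation
of Dynnikov and Novikov~\cite{DN}. Their main result consists of Theorems~4.5
and~4.6 of~\cite{BPP}. It says that the monodromies of solutions form an
algebraic curve, and that generically the solutions themselves form a line
bundle over its normalization $\Sigma$. If moreover $\Sigma$ is connected, all
but finitely many of its points give Darboux transforms. At the ends of
$\Sigma$ these return to the original torus, one row of triangles at a time.

The proof in~\cite{BPP} chooses a normalized basis of the period lattice for
each of the three directions of the triangulation, together with compatible
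fundamental domains, and studies a product of transfer operators. The ends are
classified by comparing the three bases, where one case has to be excluded on
a covering torus. The line bundle is obtained from a result on holomorphic
families of Fredholm operators.

The closest other work concerns the dimer model, whose Kasteleyn operator on
the hexagonal lattice is the scalar triangle operator. Kenyon and
Okounkov~\cite[Section~3.1]{KO} distribute the spectral parameters over all
edges, which makes the operator linear in them and replaces the spectral curve
by a finite covering. They observe that on a coordinate line the operator
splits into blocks, one for each zig--zag path. We take both ideas from them.
Working with positive scalar weights and a $d\times d$ fundamental domain,
they go on to compute the block determinants, apply the theory of cokernel
sheaves, and expand the null vector at the boundary points. More general
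graphs are treated with toric geometry by Goncharov and Kenyon~\cite{GK} and
by George, Goncharov, and Kenyon~\cite{GGK}. The classical use of cofactors as
null vectors appears in \cite{KO,GGK} as well. For Kasteleyn operators with
matrix weights, see Kenyon and Ovenhouse~\cite{KOv}.

The point of the present paper is that, once the operator is linear in the
parameters, the whole theorem follows from a count. For a torus with $N$
vertices the determinant defines a curve of degree $2N$ in $\CP^2$, and the
genericity assumption of~\cite{BPP} exhibits $2N$ distinct points of this
curve on each coordinate line. So there are no further points at infinity, and
the determinant vanishes to first order at each of them. As every component of
the curve meets the line, the kernel is $1$--dimensional off a finite set.
Finally, the three homogeneous coordinates of $\CP^2$ multiply the values of a
solution at the three vertices of a triangle. On a coordinate line one of
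these values is therefore zero, and this means that the Darboux transform
agrees with the torus at that vertex.

No fundamental domain is chosen, no determinant is evaluated, and no expansion
of a null vector is computed. Apart from linear algebra we use only textbook
facts on curves: a projective plane curve meets every line; it has a compact
normalization, to which its holomorphic and anti--holomorphic symmetries lift;
the quotient of a compact Riemann surface by a finite group is a compact
Riemann surface; and holomorphic maps from compact Riemann surfaces to
projective space are algebraic.

Section~\ref{sec:bundles} contains the definitions and
Section~\ref{sec:spectral} the theorems and their proof. We finish with an
example, not needed for the proof, which gives a negative answer to the
question raised after Lemma~4.17 of~\cite{BPP}.

\section{Holomorphic line bundles over discrete tori}\label{sec:bundles}

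This section recalls the notions of~\cite{BPP} that enter the theorems, in
coordinates which treat the three directions of the triangulation alike.
Quaternionic vector spaces are right vector spaces. We regard them as complex
vector spaces by restricting scalars to $\C=\R\oplus\R\qi$. The letters
$(i,j,k)$ always denote a cyclic permutation of $(1,2,3)$.

\subsection{Discrete tori with regular combinatorics}
Let $e_1,e_2,e_3$ be the standard basis of $\Z^3$ and put
\[
\Lambda=\{v\in\Z^3\mid v_1+v_2+v_3=0\},\qquad
\Lambda'=\{b\in\Z^3\mid b_1+b_2+b_3=-1\}.
\]
Then $\Lambda$ is the vertex set of the equilateral triangulation of a plane,
and $b\in\Lambda'$ stands for the \emph{black triangle} with vertices $b+e_1$,
$b+e_2$, $b+e_3$. A \emph{discrete torus with regular combinatorics} is a
quotient $M=\Lambda/\Gamma$ by a subgroup of finite index $N$ that identifies
no two adjacent vertices. Its set of black triangles $M'=\Lambda'/\Gamma$ also
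has $N$ elements.

A \emph{row of direction $k$} is an orbit $R\subset M'$ of the translation by
$e_i-e_j$. The \emph{upper vertex} of $b\in R$ is $b+e_k$, and the \emph{base}
of $R$ is the set $R+e_i=R+e_j\subset M$. Let $n_k$ be the order of $e_i-e_j$
in $\Lambda/\Gamma$. There are $m_k=N/n_k$ rows of direction $k$, each with
$n_k$ triangles, and their bases partition $M$. Two rows of different
directions always share a triangle, because the two translations generate
$\Lambda$.

\subsection{Holomorphic structures and horizontal holonomies}
A quaternionic line bundle $W$ over $M$ is a family of quaternionic lines
$W_v$, $v\in M$. A \emph{holomorphic structure} selects for each $b\in M'$ a
$2$--dimensional subspace $U_b\subset W_{b+e_1}\oplus W_{b+e_2}\oplus
W_{b+e_3}$ in which no non--zero element has two zero entries. We identify
each $W_v$ with $\H$. Then $U_b$ is given by an equation
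\begin{equation}\label{eq:hol}
  a_1(b)\psi(b+e_1)+a_2(b)\psi(b+e_2)+a_3(b)\psi(b+e_3)=0
\end{equation}
with non--zero coefficients $a_l(b)\in\H$, and every such family of equations
defines a holomorphic structure.

For $h\in\Hom(\Gamma,\C_*)$ let $H^0_h(W)$ be the complex vector space of
\emph{holomorphic sections with monodromy $h$}. These are the functions
$\psi\colon\Lambda\to\H$ that satisfy \eqref{eq:hol} for all $b\in\Lambda'$
and $\psi(v+\gamma)=\psi(v)h(\gamma)$ for all $\gamma\in\Gamma$. Since
$z\qj=\qj\bar z$ for $z\in\C$, we have $H^0_{\bar h}(W)=H^0_h(W)\qj$.

Let $R$ be a row of direction $k$ and $b\in R$. The elements of $U_b$ that
vanish at the upper vertex satisfy
\begin{equation}\label{eq:transport}
  \psi(b+e_i)=-a_i(b)^{-1}a_j(b)\,\psi(b+e_j).
\end{equation}
This is a parallel transport along the base of $R$. Going once around the
base, starting from a chosen vertex, gives left multiplication by a quaternion
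$q_R\ne0$ whose conjugacy class depends on no choices. As a complex linear map
of $\H$ it has eigenvalues $\mu_R,\bar\mu_R\in\C_*$, the \emph{horizontal
holonomies} of $R$.

\begin{definition}\label{def:generic}
  The bundle $W$ is \emph{generic} if, for each $k$, the $2m_k$ numbers
  $\mu_R$, $\bar\mu_R$ attached to the rows of direction $k$ are pairwise
  different.
\end{definition}

This is exactly the genericity assumption of~\cite[Section~4.2]{BPP}.

\subsection{The Darboux transformation}
An \emph{immersion} $f\colon M\to S^4=\HP^1$ is a map that takes different
values at adjacent vertices. Write $L_v=f(v)\subset\H^2$ and let $V/L$ be the
line bundle with fibers $\H^2/L_v$. For every black triangle the projection
\[
\pi_b\colon\H^2\to\H^2/L_{b+e_1}\oplus\H^2/L_{b+e_2}\oplus\H^2/L_{b+e_3}
\]
is injective, and the images $U_b=\pi_b(\H^2)$ form a holomorphic structure on
$V/L$. By construction, a non--zero $u\in U_b$ satisfies
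\begin{equation}\label{eq:incidence}
  \pi_b^{-1}(u)\H=f(b+e_k)\quad\Longleftrightarrow\quad
  \text{the $k$--th entry of $u$ is zero.}
\end{equation}

The \emph{prolongation} of $\psi\in H^0_h(V/L)$ is the map
$\hat\psi\colon\Lambda'\to\H^2$ given by $\hat\psi_b=\pi_b^{-1}(\psi_{|b})$.
If $\psi$ has no zeros, then $f^\sharp(b)=\hat\psi_b\H$ defines a map
$f^\sharp\colon M'\to S^4$, the \emph{Darboux transform} of $f$ belonging
to~$\psi$.

\section{The spectral curve}\label{sec:spectral}

We first state the two halves of the result of Bohle, Pedit, and Pinkall, then
prove them, and finally test the connectedness hypothesis on a small torus.
Throughout, $M$ is a discrete torus with regular combinatorics, and Riemann
surfaces may have several components.

\subsection{The spectrum and its normalization}

\begin{definition}
  The \emph{spectrum} of a quaternionic holomorphic line bundle $W$ over $M$
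  is
  \[
  \Spec(W)=\{h\in\Hom(\Gamma,\C_*)\mid H^0_h(W)\neq0\}.
  \]
\end{definition}

\begin{theorem}[{\cite[Theorem~4.5]{BPP}}]\label{th:W}
  Let $W$ be a quaternionic holomorphic line bundle over $M$.
  \begin{enumerate}
  \item[i)] $\Spec(W)$ is a non--empty algebraic set of pure dimension one.
    Its normalization $\Sigma\to\Spec(W)$, $\sigma\mapsto h^\sigma$, is the
    complement of a finite set in a compact Riemann surface $\bar\Sigma$.
    There is an anti--holomorphic involution $\rho$ of $\bar\Sigma$ which
    preserves $\Sigma$ and satisfies $h^{\rho\sigma}=\bar h^\sigma$.
  \item[ii)] If $W$ is generic, there is a holomorphic line bundle
    $\mathcal L\to\Sigma$ with $\mathcal L_\sigma\subset H^0_{h^\sigma}(W)$
    for all $\sigma$ and equality for all but finitely many $\sigma$. It
    satisfies $\mathcal L_{\rho\sigma}=\mathcal L_\sigma\qj$, and $\rho$ has
    no fixed points.
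  \end{enumerate}
\end{theorem}

One calls $\Sigma$ the \emph{spectral curve} and the points of
$\bar\Sigma\setminus\Sigma$ its \emph{ends}.

\begin{theorem}[{\cite[Theorem~4.6]{BPP}}]\label{th:f}
  Let $f\colon M\to S^4$ be an immersion such that $V/L$ is generic and
  $\Sigma/\rho$ is connected. There is a unique map
  \[
  \hat F\colon M'\times\bar\Sigma\to\CP^3,
  \]
  holomorphic and hence algebraic in the second variable, such that
  $\hat F(b,\sigma)=\hat\psi_b\C$ whenever $\sigma\in\Sigma$,
  $\psi\in\mathcal L_\sigma$ and $\hat\psi_b\neq0$. This map and its twistor
  projection $F=\hat F\H$ to $\HP^1$ have the following properties.
  \begin{enumerate}
  \item[i)] For all but finitely many $\sigma\in\Sigma$, exactly one Darboux
    transform of $f$ belongs to a section with monodromy $h^\sigma$ or
    $\bar h^\sigma$, namely $F(-,\sigma)$.
  \item[ii)] $\hat F(b,\rho\sigma)=\hat F(b,\sigma)\qj$ for all $b$ and
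    $\sigma$.
  \item[iii)] For every row $R$, say of direction $k$, exactly two ends
    $\infty$ satisfy
    \begin{equation}\label{eq:recover}
      F(b,\infty)=f(b+e_k)\qquad\text{for all }b\in R,
    \end{equation}
    and $\rho$ exchanges them. Every end satisfies \eqref{eq:recover} for
    exactly one row.
  \end{enumerate}
\end{theorem}

The hypothesis on $\Sigma/\rho$ holds in particular if the spectral curve is
irreducible. The theorem is stated in~\cite{BPP} for that case, and the weaker
hypothesis is noted there after Lemma~4.17.

\subsection{Proof of Theorems~\ref{th:W} and \ref{th:f}}
In Part~1 of the proof of Theorem~\ref{th:W} we obtain $\bar\Sigma$ from a
plane curve $C$. In Part~2 we count the points of $C$ on a coordinate line,
which yields the ends and the line bundle. Theorem~\ref{th:f} then follows by
restricting to a black triangle.

\medskip
\textbf{Proof of Theorem~\ref{th:W} -- Part~1:}
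For $x\in\C^3$ define the complex linear map $D_x\colon\H^M\to\H^{M'}$ by
\begin{equation}\label{eq:D}
  (D_x\varphi)(b)=\sum_{l=1}^3a_l(b)\,\varphi(b+e_l)\,x_l,
\end{equation}
cf.\ \cite[Section~3.1]{KO}. Both spaces have complex dimension $2N$, so in
fixed bases $P(x)=\det D_x$ is a homogeneous polynomial of degree $2N$. Each
$D_{e_l}$ is invertible because $a_l$ has no zeros. Hence $P(e_l)\neq0$, and
\[
C=\{P=0\}\subset\CP^2
\]
is a curve that contains none of the coordinate lines $\ell_k=\{x_k=0\}$. We
use the same letter for a point of $\CP^2$ and for a vector representing it.

Let $T=\CP^2\setminus(\ell_1\cup\ell_2\cup\ell_3)$. Assigning to $x$ the
character $v\mapsto x^v=x_1^{v_1}x_2^{v_2}x_3^{v_3}$ identifies $T$ with
$\Hom(\Lambda,\C_*)$. The restriction $r\colon T\to\Hom(\Gamma,\C_*)$ is the
quotient map by the finite subgroup $G=\Hom(\Lambda/\Gamma,\C_*)$, and so it
is a finite unbranched algebraic covering.

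\begin{lemma}\label{lem:kernel}
  For $x\in T$ the formula $\psi(v)=\varphi(v)x^v$ defines an isomorphism from
  $\ker D_x$ onto $H^0_{r(x)}(W)$.
\end{lemma}
\begin{proof}
  The function $\psi$ has monodromy $r(x)$ if and only if $\varphi$ is
  $\Gamma$--periodic. In that case the left side of \eqref{eq:hol} equals
  $(D_x\varphi)(b)\,x^b$.
\end{proof}

Thus $C\cap T=r^{-1}(\Spec(W))$, and $\Spec(W)=(C\cap T)/G$ is an algebraic
curve. The group $G$ acts on all of $\CP^2$ by coordinatewise multiplication.
Both $G$ and complex conjugation preserve $C\cap T$ and hence its closure $C$.
They therefore act on the normalization
\[
X\to C,\qquad \xi\mapsto x(\xi),
\]
which is a compact Riemann surface. The part $X_0\subset X$ over $T$ has
finite complement. Since $C\cap T\to\Spec(W)$ is an unbranched covering with
group $G$, the normalization of $\Spec(W)$ and its compactification are
\[
\Sigma=X_0/G\qquad\text{and}\qquad\bar\Sigma=X/G.
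\]
Conjugation $\xi\mapsto\bar\xi$ maps $G$--orbits to $G$--orbits and descends
to the required involution~$\rho$. This proves i).

\medskip
\textbf{Proof of Theorem~\ref{th:W} -- Part~2:}
From now on $W$ is generic. We say that a point $x\in\ell_k$ \emph{belongs to}
a row $R$ of direction $k$ if
\[
(x_i/x_j)^{n_k}\in\{\mu_R,\bar\mu_R\}.
\]

\begin{lemma}\label{lem:count}
  \leavevmode
  \begin{enumerate}
  \item[a)] Let $R$ be a row of direction $k$ and $x\in\ell_k$ with
    $x_ix_j\ne0$. Then $x$ belongs to $R$ if and only if $\ker D_x$ contains a
    non--zero function supported on the base of $R$. Such a function has no
    zeros on the base.
  \item[b)] Every point of $C\cap\ell_k$ belongs to exactly one row, and
    $dP\ne0$ there.
  \end{enumerate}
\end{lemma}
\begin{proof}
  a) Because $x_k=0$, a function $\varphi$ supported on the base of $R$ lies
  in $\ker D_x$ if and only if
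  \[
  \varphi(b+e_i)\,(x_i/x_j)=-a_i(b)^{-1}a_j(b)\,\varphi(b+e_j)
  \qquad\text{for all }b\in R.
  \]
  This recursion determines $\varphi$ from its value at the starting vertex
  $v$ of the base, and it takes non--zero values to non--zero values. It
  closes up if and only if $q_R\,\varphi(v)=\varphi(v)(x_i/x_j)^{n_k}$. This
  has a solution $\varphi(v)\neq0$ precisely when $x$ belongs to $R$.

  b) By genericity no point belongs to two rows, and exactly $2m_kn_k=2N$
  points of $\ell_k$ belong to some row. By a) they are zeros of
  $P_{|\ell_k}$, which is a non--zero binary form of degree $2N$. So they are
  all of its zeros, and each is simple.
\end{proof}

\begin{cor}\label{cor:ends}
  The points of $C$ that belong to a row give exactly two ends of $\Sigma$,
  and $\rho$ exchanges them. Every end arises in this way from exactly one
  row.
\end{cor}
\begin{proof}
  The points of $C\setminus T$ are smooth by Lemma~\ref{lem:count}, so the
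  ends are the $G$--orbits in $C\setminus T$. An element $g\in G$ multiplies
  $x_i/x_j$ by $g^{e_i-e_j}$. This factor runs through all $n_k$--th roots of
  unity, since $e_i-e_j$ has order $n_k$ in $\Lambda/\Gamma$. The points that
  belong to $R$ thus form one orbit for $\mu_R$ and one for $\bar\mu_R$, and
  conjugation exchanges the two.
\end{proof}

We now construct $\mathcal L$. By Jacobi's formula
$dP=\operatorname{tr}(\adj(D_x)\,dD_x)$ and Lemma~\ref{lem:count}, the
adjugate matrix $\adj(D_x)$ is non--zero at every point of $C\cap\ell_1$.
Every component of $C$ meets $\ell_1$, so $\adj(D_x)\ne0$ for all but finitely
many $x\in C$. For these $x$ the kernel of $D_x$ is a line, spanned by any
non--zero column of $\adj(D_x)$.

A holomorphic vector valued function on a disc that is not identically zero
spans a holomorphic line bundle over the whole disc: at a zero, divide by a
power of the local coordinate. Applied to the columns of $\adj(D_{x(\xi)})$,
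this gives a holomorphic line bundle $\mathcal K\subset X\times\H^M$ with
\[
\mathcal K_\xi\subset\ker D_{x(\xi)}
\]
for all $\xi\in X$. Equality holds off a finite subset of $X_0$.

For $g\in G$ and $\varphi\in\H^M$ put $\varphi^g(v)=\varphi(v)g^{-v}$. By
\eqref{eq:D}, $D_x\varphi=0$ implies $D_{gx}\varphi^g=0$ and
$D_{\bar x}(\varphi\qj)=0$. Therefore
\begin{equation}\label{eq:symmetry}
  \mathcal K_{g\xi}=(\mathcal K_\xi)^g\qquad\text{and}\qquad
  \mathcal K_{\bar\xi}=\mathcal K_\xi\,\qj
\end{equation}
off a finite set, and by continuity everywhere. For $\xi\in X_0$ over
$\sigma\in\Sigma$ let $\mathcal L_\sigma\subset H^0_{h^\sigma}(W)$ be the image
of $\mathcal K_\xi$ under the isomorphism of Lemma~\ref{lem:kernel}. It does
not depend on the choice of $\xi$, because $\varphi^g(v)(gx)^v=\varphi(v)x^v$.
As $X_0\to\Sigma$ is unbranched, $\mathcal L$ is a holomorphic line bundle.
Its fiber is all of $H^0_{h^\sigma}(W)$ off a finite set, and
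$\mathcal L_{\rho\sigma}=\mathcal L_\sigma\qj$ by \eqref{eq:symmetry}. No
complex line is invariant under $\qj$, so $\rho$ fixes no point of $\Sigma$.
By Corollary~\ref{cor:ends} it fixes no end either. \qed

\medskip
\textbf{Proof of Theorem~\ref{th:f}:}
Let $W=V/L$. Connectedness enters only through the next lemma.

\begin{lemma}\label{lem:zeros}
  For each $v\in M$ the set $Z_v$ of all $\xi\in X$ for which the elements of
  $\mathcal K_\xi$ vanish at $v$ is finite.
\end{lemma}
\begin{proof}
  The set $Z_v$ is analytic, so if it is infinite it contains a component of
  the compact surface $X$. By \eqref{eq:symmetry} it is invariant under $G$
  and conjugation. Together these permute the components of $X$ transitively,
  because $\Sigma/\rho$ is connected. An infinite $Z_v$ would thus be all of
  $X$. But $v$ lies in the base of some row, and by Lemma~\ref{lem:count}~a)
  we have $\xi\notin Z_v$ whenever $x(\xi)$ belongs to that row.
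\end{proof}

Near a point of $X$ choose a holomorphic frame $\varphi$ of $\mathcal K$ and
holomorphic homogeneous coordinates $x=(x_1,x_2,x_3)$. The equation
$D_x\varphi=0$ says that
\begin{equation}\label{eq:u}
  u_b=\big(\varphi(b+e_1)x_1,\ \varphi(b+e_2)x_2,\ \varphi(b+e_3)x_3\big)
\end{equation}
lies in $U_b$ for every $b\in M'$. By Lemma~\ref{lem:zeros} the zeros of $u_b$
are isolated. Hence the lines $\pi_b^{-1}(u_b)\C$ define a holomorphic map
$X\to\CP^3$. On $X_0$ the section $\psi(v)=\varphi(v)x^v$ spans
$\mathcal L_\sigma$, and its prolongation is
$\hat\psi_b=\pi_b^{-1}(u_b)x^b$. The map is therefore $G$--invariant on a dense
set, hence everywhere, and descends to the required map $\hat F(b,-)$ on
$\bar\Sigma$. It is unique by continuity.

For all but finitely many $\sigma\in\Sigma$ we have
$H^0_{h^\sigma}(W)=\psi\C$ and $H^0_{\bar h^\sigma}(W)=\psi\qj\C$, where $\psi$
has no zeros by Lemma~\ref{lem:zeros}. All non--zero elements of these two
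spaces give the Darboux transform $\hat\psi\H=F(-,\sigma)$. This proves i).
Property ii) follows from $\mathcal L_{\rho\sigma}=\mathcal L_\sigma\qj$ and
continuity.

For iii) let $\xi\in X$ lie over an end $\infty$, and let $R$ be the row to
which $x(\xi)$ belongs, of direction $k$ say. By Corollary~\ref{cor:ends} it
suffices to show that $\infty$ satisfies \eqref{eq:recover} for $R$ and for no
other row. At $\xi$ we have $x_k=0$ and $x_ix_j\neq0$, and $\varphi$ has no
zeros on the base of $R$ by Lemma~\ref{lem:count}~a). For $b\in R$ the vector
$u_b(\xi)$ is thus non--zero and its $k$--th entry vanishes. By
\eqref{eq:incidence} this is \eqref{eq:recover}.

Suppose that $\infty$ also satisfies \eqref{eq:recover} for a row $R'$. If
$R'$ had a direction $k'\neq k$, a triangle $b\in R\cap R'$ would give
$f(b+e_k)=F(b,\infty)=f(b+e_{k'})$, which is impossible for an immersion. So
$R'$ has direction $k$. Let $t$ be a local coordinate centered at $\xi$, and
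let $d$ be the least vanishing order at $\xi$ of the functions $\varphi(v)$
with $v$ in the base of $R'$. It is finite by Lemma~\ref{lem:zeros}. Define
$\varphi'\in\H^M\setminus\{0\}$ to be the value of $\varphi t^{-d}$ at $\xi$
on this base, and zero elsewhere.

For $b\in R'$ the $i$--th and $j$--th entries of $u_bt^{-d}$ are holomorphic,
and by \eqref{eq:hol} so is the $k$--th. The value of $u_bt^{-d}$ at $\xi$ is
either zero or represents $\hat F(b,\infty)$. In both cases its $k$--th entry
vanishes, by \eqref{eq:incidence} and the assumption on $R'$. Hence, at
$x=x(\xi)$,
\[
a_i(b)\varphi'(b+e_i)x_i+a_j(b)\varphi'(b+e_j)x_j=0
\qquad\text{for all }b\in R',
\]
that is, $D_x\varphi'=0$. By Lemma~\ref{lem:count} the point $x$ belongs to
$R'$, and so $R'=R$. \qed

\subsection{A small torus with reducible spectral curve}
It is asked in~\cite{BPP} whether Theorem~\ref{th:f} remains true without the
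hypothesis on $\Sigma/\rho$. We construct an immersion with sixteen vertices
for which $V/L$ is generic but property i) fails.

Let $\Gamma=4\Lambda$. Consider functions $f\colon M\to\C$ that vanish at the
four vertices of $2\Lambda/\Gamma$ and take distinct non--zero values at the
other twelve. They form a connected open set $\Omega\subset\C^{12}$. No two
points of $2\Lambda$ are adjacent, so $L_v=(f(v),1)\H$ is an immersion. We
trivialize $V/L$ by the projection of $(1,0)$. Then $U_b$ consists of the
restrictions to $b$ of the functions $\alpha+f\beta$ with $\alpha,\beta\in\H$,
and \eqref{eq:transport} gives
\[
q_R=\prod_{b\in R}\frac{f(b+e_i)-f(b+e_k)}{f(b+e_j)-f(b+e_k)}\in\C_*
\]
for a row $R$ of direction $k$.

We first check that $V/L$ is generic for almost all $f\in\Omega$. Some
triangle of $R$ has its upper vertex $p$ outside $2\Lambda$, because
consecutive upper vertices are adjacent. One of its other two vertices, say
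$p'$, lies outside $2\Lambda$ as well. No other black triangle of $M$ contains
both $p$ and $p'$. The linear form $f(p')-f(p)$ therefore occurs exactly once
in $q_R$, and no multiple of it occurs in $q_{R'}$ for another row $R'$ of
direction $k$. So the $q_R$ of one direction are distinct non--constant
holomorphic functions on $\Omega$. Together with their conjugates they are
distinct real analytic functions, and their values are pairwise different off
a set of measure zero. We fix an $f$ for which this holds in all three
directions.

Next we produce sections with zeros. Put $c=(1,1,-1)$. A vertex
$v\in\Lambda\setminus2\Lambda$ has exactly one even coordinate, so it can be
written uniquely as $v=2w+c-e_l$ with $w\in\Lambda$ and $l\in\{1,2,3\}$. Given
$\chi\colon\Lambda\to\H$, define
\[
\psi(v)=f(v)\chi(w)\quad\text{for }v=2w+c-e_l,\qquad\qquad
\psi=0\quad\text{on }2\Lambda.
\]
A black triangle $b$ has either one or three odd coordinates. If only $b_k$ is
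odd, then $b+e_k\in2\Lambda$, and the other two vertices have the same $w$,
given by $2w+c=b+e_i+e_j$. Hence $\psi_{|b}=f_{|b}\,\chi(w)\in U_b$. The
remaining triangles are $b=2b'+c$ with $b'\in\Lambda'$, and on them
\eqref{eq:hol} reads
\[
\sum_{l=1}^3a_l(b)f(b+e_l)\,\chi(b'+e_l)=0.
\]
The coefficients are non--zero and $2\Lambda$--periodic in $b'$, so these
equations define a holomorphic line bundle over $\Lambda/2\Lambda$. By
Theorem~\ref{th:W}~i) it has non--zero holomorphic sections $\chi$ for
infinitely many monodromies $h'$. Each gives a non--zero
$\psi\in H^0_h(V/L)$, with $h(\gamma)=h'(\gamma/2)$, that vanishes on
$2\Lambda$.

By Theorem~\ref{th:W}~ii), for all but finitely many of these $h$ we have
$H^0_h(V/L)=\psi\C$ and $H^0_{\bar h}(V/L)=\psi\qj\C$. So for infinitely many
$\sigma\in\Sigma$ every holomorphic section with monodromy $h^\sigma$ or
$\bar h^\sigma$ has zeros, and no Darboux transform belongs to these
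monodromies. Thus neither Theorem~4.6 nor Lemma~4.17 of~\cite{BPP} holds under
the genericity assumption alone.

\end{document}
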